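\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\CO}{\mathcal{CO}}

\begin{document}

\title[A short proof of mirror symmetry for Calabi--Yau hypersurfaces]{A short proof of homological mirror symmetry for Calabi--Yau hypersurfaces in projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

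\begin{abstract}
We give a short proof of Sheridan's homological mirror symmetry theorem for smooth Calabi--Yau hypersurfaces of dimension $d\ge 3$ in projective space. All the disk counts that the theorem needs are read off from the relation $H^{d+1}=1$ in the quantum cohomology of $\CP^d$, and the only non-constant holomorphic curves we write down are lines. We do not use mirror symmetry for the pair of pants, Morse--Bott models, orbifold Fukaya categories or deformation theory. The foundational assumptions are those of the original proof.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context}

Kontsevich's conjecture \cite{Kon} identifies the Fukaya category of a Calabi--Yau manifold with the derived category of coherent sheaves on its mirror. Seidel proved it for the quartic surface \cite{Sei15}, and Sheridan proved it for Calabi--Yau hypersurfaces in projective space of every higher dimension \cite{She15}. Nohara and Ueda gave a second proof for the quintic \cite{NU}. There are extensions to Greene--Plesser mirrors \cite{SS} and to many Batyrev mirrors \cite{GHHPS}.

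These proofs have three stages in common. One first proves mirror symmetry for the complement of a divisor, by counting pearly trees \cite{She11} or by microlocal sheaf theory \cite{GHHPS}. One then computes the first-order effect of putting the divisor back. In \cite{She15} this takes a further pearly tree computation and an orbifold Fukaya category. Finally, a versality theorem, proved by computing Hochschild cohomology, determines the higher orders.

Here we replace the first two stages by one degeneration argument in $\CP^d$, and the third by an explicit formula.

\subsection{Statement of the main result}

Fix $n\ge5$ and put $d=n-2$. Let $M\subset\CP^{n-1}$ be a smooth hypersurface of degree $n$. By Moser's theorem we may take $M=\{\sum z_k^n=0\}$. Let $D$ be the union of its $n$ coordinate divisors. We normalize the K\"ahler class to be Poincar\'e dual to $D$. This is the scale that matches the substitution $r_j\mapsto r$ in \cite{She15}; any other scale replaces $r$ by a power of $r$.

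Let $\Lambda$ be the universal Novikov field over $\C$, with variable $r$. Let
\[
N=\Big\{u_1\cdots u_n+r\sum_k u_k^n=0\Big\}\Big/\Gamma^*_n ,
\]
where the hypersurface lies in $\PP^{n-1}_\Lambda$, and $\Gamma_n^*$ is the group of diagonal matrices of $n$th roots of unity with determinant $1$, modulo scalars. Sheaves on $N$ are $\Gamma_n^*$-equivariant sheaves on the hypersurface, and $D^bCoh(N)$ carries its DG enhancement.

For a unit $\psi\in\C[[r]]$, let $\hat\psi^*$ be any continuous automorphism of $\Lambda$ extending $r\mapsto r\psi(r)$. We write $\hat\psi^*\cdot\mathscr C$ for the base change of a category along $\hat\psi^*$. (The opposite convention replaces this substitution by its inverse, which does not affect the statements.)

\begin{theorem}[Sheridan]\label{main}
There is $\psi\in\C[[r^n]]$ with $\psi(0)=\pm1$ such that, for every choice of $\hat\psi^*$, there is a quasi-equivalence of $\Lambda$-linear triangulated $A_\infty$ categories
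\[
D^\pi\F(M)\cong\hat\psi^*\cdot D^bCoh(N).
\]
\end{theorem}

As in \cite{She15}, the work takes place in the relative Fukaya category $\F(M,D)$ \cite{Sei02,PS}, where a disk $v$ has weight $r^{v\cdot D}$. What we prove there is the following.

\begin{theorem}\label{rel}
There is an uncurved full subcategory $\A\subset\F(M,D)\otimes\Lambda$, with finitely many objects up to shift, such that:
\begin{enumerate}
\item $D^\pi\A\cong\hat\psi^*\cdot D^bCoh(N)$, with $\psi$ as in Theorem \ref{main};
\item the class $\kappa=[r\partial_r\mu]\in HH^2(\A)$ satisfies $\kappa^d\ne0$.
\end{enumerate}
\end{theorem}

The passage to $\F(M)$ uses two general statements about Fukaya categories.

\begin{theorem}[\cite{AFOOO}]\label{afooo}
Let $\mathscr L$ be a finite full subcategory of the $\Z$-graded Fukaya category of a compact Calabi--Yau manifold $M$ of real dimension $2d$. The closed--open map $\CO:QH^*(M)\to HH^*(\mathscr L)$ is a homomorphism of graded algebras. If it is non-zero on $QH^{2d}(M)$, then $\mathscr L$ split-generates.
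\end{theorem}

\begin{assumption}\label{ass}
The uncurved objects of $\F(M,D)\otimes\Lambda$ embed fully faithfully in $\F(M)$, and $\CO([\omega])$ restricts to $[r\partial_r\mu]$ on them.
\end{assumption}

Assumption \ref{ass} compares two perturbation schemes. It is assumed in \cite[Section 8]{She15}, and we do not prove it either. So Theorem \ref{main} is obtained on the same footing as there, while Theorem \ref{rel} does not depend on the assumption. We take the construction of Fukaya categories as given, and use none of the computations or classification results of \cite{She11,She15}.

\subsection{Outline of the proof}

We study an immersed Lagrangian sphere $L$ in the pair of pants, whose lifts to $M$ are the objects of $\A$. Its Floer complex has distinguished generators $\theta_1,\dots,\theta_n$. For grading reasons, everything comes down to the product on this complex and to certain disk counts $a$ and $c_1,\dots,c_n$. We also need auxiliary counts $t_1,\dots,t_n$.

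The Fermat hypersurface of degree $m\in\{1,n\}$ is a cyclic cover of $\CP^d$, branched along a hypersurface $F$ of degree $m$. We do Floer theory in this $\CP^d$. The product of its $d+1$ coordinate hyperplanes in quantum cohomology counts one line, which meets $F$ in $m$ points. Let $\rho$ record intersections with $F$. Applying the closed--open map to this relation gives, for each $i$,
\[
\prod_{k\ne i}t_ku_k\equiv\pm\rho,\qquad
\prod_{k\ne i}c_ku_k^n\equiv\pm\rho^n
\qquad\text{modulo}\quad a\prod_{k\ne i}u_k+t_i\rho .
\]
These congruences force all the counts to be non-zero, and they determine $c_1\cdots c_n/a^n$. The Leibniz rule then shows that the product is exterior (Section \ref{sec:proj}). In Section \ref{sec:rel} we deduce that $\sum u_k\theta_k$ is a weak bounding cochain in $M$, whose potential is the equation of the mirror. The equivalence can then be written down (Section \ref{sec:B}).

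Several ingredients are borrowed. The sphere is due to Seidel in dimension one \cite{Sei11} and to Sheridan in general \cite{She11}; we only use a different Morse function. The gradings, the use of branched covers, and the idea of proving generation through powers of $\kappa$ come from \cite{She11,She15}. The relation in quantum cohomology is the simplest of Batyrev's \cite{Bat}. Multiplicativity of the closed--open map is standard \cite{Sei02,FOOO,She25}, and closed-string identities have been used to constrain disk potentials in other settings \cite{CLLT,GI,DET}. The functor of Section \ref{sec:B} is that of Cho, Hong and Lau, who proposed applying it to this sphere \cite[Section 8]{CHL}. Proposition \ref{chl} is a graded case of a theorem of J.~Smith \cite{Smi}, and we include its proof. As far as we know, the argument of Section \ref{sec:proj} is new.

We use the sign and index conventions of \cite{Sei08}. We write $[n]=\{1,\dots,n\}$, let $y_k$ be the standard basis of $\Z^n$, and put $y_K=\sum_{k\in K}y_k$. For $Y\in\Z^n$, $|Y|$ is the sum of the entries.

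\section{The immersed sphere}

\subsection{The Lagrangian immersion}

Let $V=\{\sum x_k=0\}\subset\C^n$. Give $\PP(V)\cong\CP^d$ the Fubini--Study form in which lines have area $1$. The pair of pants $P$ is the complement of the hyperplanes $D_k=\{x_k=0\}$.

On the unit sphere $S^d\subset V\cap\R^n$ consider the odd function $f(\sigma)=-\frac13\sum\sigma_k^3$. Its gradient has components
\[
(\nabla f)_k=\tfrac1n+\lambda\sigma_k-\sigma_k^2,\qquad \lambda=\textstyle\sum_l\sigma_l^3 .
\]
The critical points are therefore the points whose coordinates take just two values, $\sigma_-<0<\sigma_+$, and there $\lambda=\sigma_-+\sigma_+$. For each proper non-empty $K\subset[n]$ there is one such point $\sigma_K$ whose negative coordinates are indexed by $K$, and $-\sigma_K=\sigma_{K^c}$. The tangent space at $\sigma_K$ consists of the vectors whose entries sum to zero over $K$ and over $K^c$. The Hessian is the restriction of the diagonal form with entries $\lambda-2\sigma_k$, which are positive on $K$ and negative on $K^c$. So $f$ is Morse, and $\sigma_K$ has index $n-|K|-1$.

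The sphere double covers the real locus of $\PP(V)$. In a Weinstein neighbourhood of that locus, the graph of $\epsilon\,df$ gives a Lagrangian immersion
\[
L:S^d\to\PP(V),\qquad \sigma\mapsto[x(\sigma)],\qquad x(\sigma)=\sigma+\sqrt{-1}\,\epsilon\nabla f+O(\epsilon^2).
\]
Fix a small $\epsilon>0$. Since $(\nabla f)_k=1/n$ where $\sigma_k=0$, the function $x_k(\sigma)$ avoids the closed negative imaginary axis. Hence $L$ lies in $P$, and each $x_k$ has a continuous argument in $(-\pi/2,3\pi/2)$. At $\sigma_K$ the vector of arguments is $\pi y_K$. The two sheets of $L$ are locally the graphs of $\pm\epsilon\,df$, so its self-intersections are the transverse double points $[\sigma_K]=[\sigma_{K^c}]$.

Orient $S^d$ and give it its unique spin structure. Choose a small Hamiltonian whose pullback to $S^d$ is a Morse function with two critical points. (Take such a function with all the $\sigma_K$ on one level, and extend it.) The Floer complex of $L$ then has one generator $p_K$ for each $K\subset[n]$. The generators $p_\emptyset$ and $p_{[n]}$ are the two critical points, of degrees $0$ and $d$. Every other $p_K$ is the chord from the sheet through $\sigma_K$ to the sheet through $\sigma_{K^c}$. We put $\theta_k=p_{\{k\}}$.

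\subsection{Moduli spaces of disks}\label{sec:moduli}

We use two kinds of branched cover $\pi:X\to\PP(V)$, both unbranched over $P$:
\begin{itemize}
\item $X=M$, with $x_k=z_k^n$;
\item for $i\in[n]$ and $m\in\{1,n\}$, the space $Z_{i,m}=\CP^d$ with homogeneous coordinates $(z_k)_{k\ne i}$, where $x_k=z_k^m$ for $k\ne i$ and $x_i=-\sum_{k\neq i}z_k^m$.
\end{itemize}
Let $D_k^X$ be the reduced preimage of $D_k$, and $m_k$ the order of ramification along it. In $Z_{i,m}$, the divisors $D^X_k$ with $k\ne i$ are the coordinate hyperplanes $H_k$, and $m_k=m$. The divisor $D_i^X$ is a smooth hypersurface $F$ of degree $m$, and $m_i=1$.

The deck group of $M$ is $\Gamma=\Z^n/(n\Z^n+\Z y_{[n]})$. The lifts $L_\gamma$ of $L$, for $\gamma\in\Gamma$, are given by $z_k=e^{2\pi\sqrt{-1}\gamma_k/n}x_k^{1/n}$. Comparing arguments at a double point shows that $p_K$ runs from $L_\gamma$ to $L_{\gamma+y_K}$. So the lifts are embedded. They are exact in $M\setminus D$, being simply connected.

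Fix a compact set $C\subset P$ with $L$ in its interior. Our Floer and perturbation data are chosen on $P$ and pulled back to $X$. Outside $C$ they are standard: there is no Hamiltonian term, and the complex structure is the integrable one.

The form $\pi^*\omega_{FS}$ degenerates along the ramification divisor. To repair this, choose an invariant K\"ahler form $\pi^*\omega_{FS}+dd^c\varphi$, and an invariant cut-off function $\chi$ which is $1$ near the divisors and $0$ over $C$. Adding a small multiple of $dd^c(\chi\varphi)$ to $\pi^*\omega_{FS}$ gives a K\"ahler form which is unchanged over $C$. On $M$ its class is dual to $D$.

A \emph{disk in $X$} is a solution $v$ of the perturbed Cauchy--Riemann equation with one output and $s$ inputs, together with a lift of $\pi\circ v$ to $S^d$ along each boundary arc. We count disks up to deck transformations. The numbers $\nu_k=v\cdot D_k^X$ are non-negative. As usual for relative Fukaya categories, we mark the intersection points with the divisors, let the data depend on them, and divide counts by $\prod\nu_k!$. For disks with $|\nu|\le1$ we use the same data in every cover.

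We use the standard transversality, compactness, gluing and orientation theory for such disks \cite{Sei08,CM,PS}. It applies for the following reasons.
\begin{itemize}
\item Every disk passes through the region over $C$, where the data can be varied freely. So generic data are regular, and collisions of moving marked points have codimension two.
\item It does no harm that $L$ is immersed. Away from its marked points a disk lies over $P$, so it lifts locally to $M\setminus D$, where the boundary conditions are embedded and exact. In particular, a disk bubble without marked points is constant.
\item A non-constant sphere has positive intersection number with every divisor $D_k^X$. So none can bubble off when some $\nu_k$ is zero.
\end{itemize}
The disks in $Z_{i,m}$ that meet every divisor are dealt with in Proposition \ref{bat}. Disks in $M$ with arbitrary $\nu$ are the ones that define $\F(M,D)$. We extend the data to them as in the construction of that category. This can be done $\Gamma$-equivariantly, because $\Gamma$ permutes the lifts of $L$ freely.

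\subsection{Gradings}

\begin{lemma}\label{index}
Consider a disk in $X$ with inputs $p_{K_1},\dots,p_{K_s}$ and output $p_{K_0}$, and put $Y=y_{K_1}+\dots+y_{K_s}-y_{K_0}$. There is an integer $q$ with
\[
Y=\sum_k m_k\nu_ky_k+q\,y_{[n]},
\]
and the moduli space containing the disk has dimension
\[
s-2-|Y|+2(|\nu|+q).
\]
\end{lemma}

\begin{proof}
The function $x_k/x_l$ winds $m_k\nu_k-m_l\nu_l$ times along the boundary. Along each boundary arc we use the arguments chosen above. Modulo $\R y_{[n]}$, they jump by $-2\pi y_K$ at an input $p_K$, and by $2\pi y_{K_0}$ at the output. The jumps and the continuous variation add up to zero, which gives the first formula.

Let $\mathrm{vol}$ be a real constant volume form on $V$ and $\mathrm{Eu}$ the Euler vector field. Consider the multivalued volume form
\[
\Omega=(x_1\cdots x_n)^{1/n-1}\,\iota_{\mathrm{Eu}}\mathrm{vol}
\]
on $P$. Its pullback to $X$ has a pole of order $1-m_k/n$ along $D_k^X$. Its phase along $L$ is $\pi\alpha$, where
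\[
\alpha=\Big(\frac1n-1\Big)\sum_k\frac{\arg x_k}{\pi}+O(\epsilon).
\]
This gives the generators rational degrees. The chord $p_K$ goes from the graph of $\epsilon\,df$ to the graph of $-\epsilon\,df$ near $\sigma_K$. Its degree is the Morse index plus the jump in the leading term of $\alpha$:
\[
\deg p_K=(n-|K|-1)+\Big(\frac1n-1\Big)(n-2|K|)=\frac{d\,|K|}{n}.
\]
The last expression is also correct for $K=\emptyset$ and $K=[n]$. By the index formula the dimension is
\[
s-2-\frac dn|Y|+2\sum_k\Big(1-\frac{m_k}n\Big)\nu_k .
\]
Now substitute $\sum m_k\nu_k=|Y|-nq$.
\end{proof}

For the purpose of signs, $p_K$ has parity $|K|$. Indeed, its parity is the Morse index plus $d+1$, the second term coming from the antipodal map.

For disks in $P$, the lemma shows that $\mu^1=0$. So the unit of the Floer algebra of $L$ in $P$ is a non-zero multiple of $p_\emptyset$, and we call it $e$. It counts disks with no inputs and an unconstrained interior marked point.

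\begin{definition}
We define rational numbers by counting rigid disks with output $e$:
\begin{itemize}
\item $a$ counts disks with $\nu=0$ and inputs $\theta_1,\dots,\theta_n$, summed over all orderings;
\item $t_k$ counts disks with $\nu=y_k$ and the single input $\theta_k$, in a cover with $m_k=1$;
\item $c_k$ counts disks with $\nu=y_k$ and $n$ inputs $\theta_k$, in a cover with $m_k=n$.
\end{itemize}
\end{definition}

These numbers do not depend on the cover used, since disks lift along unbranched coverings.

\section{Computations in projective space}\label{sec:proj}

Fix $i$ and $m$, and write $Z=Z_{i,m}$ and $H=\bigcup_{k\ne i}H_k$. In this section $\nu$ denotes the single number $v\cdot F$, and a disk has weight $\rho^\nu$. Disks avoiding $H$ define an $A_\infty$ algebra $A_i$ over $\Q[[\rho]]$, with basis $\{p_K\}$. We write $\delta$ for its Hochschild differential and $\smile$ for the Yoneda product.

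\subsection{The Batyrev relation}

Let $I\subset[n]\setminus\{i\}$, and choose distinct points $\zeta_k$, $k\in I$, in the open unit disk. Define a Hochschild cochain $\Theta_I$ of $A_i$ by counting disks of the following kind. The domain is the unit disk, with the output fixed at $-\sqrt{-1}$. For $k\in I$ we require $v(\zeta_k)\in H_k$ and $v\cdot H_k=1$. The other hyperplanes $H_l$ are avoided.

We write $\beta_k=\Theta_{\{k\}}$. This is just the count of disks that meet $H_k$ once, as in Section \ref{sec:moduli}.

\begin{proposition}\label{bat}
There are a Hochschild cochain $h$, and a sign $\eta_m$ independent of $i$, such that the Yoneda product of the $\beta_k$ satisfies
\[
\prod_{k\ne i}\beta_k=\eta_m\,\rho^m\,\Theta_\emptyset+\delta h .
\]
\end{proposition}

\begin{proof}
First we check that no non-constant sphere bubbles off while the $\zeta_k$ remain distinct. This is clear unless $I=[n]\setminus\{i\}$. In that case such a sphere would account for the whole intersection number with every $H_k$, so the disk components would avoid $H$. Each of the $n-1$ points $\zeta_k$ would then need a non-constant bubble of its own. But the total degree of the bubbles is at most one.

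It follows that $\Theta_I$ is a cocycle, and that moving the $\zeta_k$ along a path changes it by a coboundary. Split $I$ into two non-empty groups $I'$ and $I''$, and push them towards $-1$ and $+1$ by hyperbolic translations. In the limit each group lies on its own disk, attached to a central one. These configurations define $\Theta_{I'}\smile\Theta_{I''}$, as in the usual proof that the closed--open map is multiplicative. By induction, $\Theta_I$ is cohomologous to the product of the $\beta_k$ with $k\in I$.

Now take $I=[n]\setminus\{i\}$, replace $\zeta_k$ by $\tau\zeta_k$, and let $\tau\to0$. The limiting domain is a disk together with a sphere $\C\cup\{\infty\}$. The sphere contains the $\zeta_k$, and its point $\infty$ is attached to the centre of the disk. We take the data to be standard on the sphere and near the node.

Since $\bigcap_{k\ne i}H_k=\emptyset$, the spherical part of a limiting curve is non-constant. So it has degree one, and the disk $v$ avoids $H$. The component containing the $\zeta_k$ cannot be constant: its value $v(0)$ would lie off $H$, and again each $\zeta_k$ would need its own bubble. That component is therefore the line
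\[
\zeta\longmapsto[\lambda_k(\zeta-\zeta_k)]_{k\ne i},\qquad\text{where }[\lambda]=v(0).
\]
These lines are regular, and there is exactly one for each point $[\lambda]$ of $Z\setminus H$. So they put no constraint on the disk, which is one of those counted by $\Theta_\emptyset$.

The line meets $F$ at the roots of $\sum\lambda_k^m(\zeta-\zeta_k)^m$. These are $m$ distinct points, different from the $\zeta_k$ and $\infty$, unless $[\lambda]$ lies in a proper subvariety. For generic data, rigid disks avoid that subvariety at their centres. If the disk has $\nu$ marked points on $F$, the choices of labels for the $m$ points on the line turn the factor $1/(\nu+m)!$ into $1/\nu!$. By gluing, the end $\tau=0$ therefore contributes $\pm\rho^m\Theta_\emptyset$.

The divisors and the space of lines have their complex orientations. So the signs are the universal ones that arise in comparing the closed--open map with products, and they do not depend on $i$.
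\end{proof}

\subsection{Evaluating the relation}

Put $b=\sum_{k\ne i}u_k\theta_k$, where the $u_k$ are commuting formal variables. For a Hochschild cochain $\phi$ write $\phi(b)=\sum_s\phi^s(b,\dots,b)$. Let $\mu^j_b$ be the operation obtained from $\mu$ by inserting $b$, in all possible ways, around $j$ given inputs. Write $c_k^{(1)}=t_k$ and $c_k^{(n)}=c_k$.

\begin{lemma}\label{eval}
The following hold in $A_i$.
\begin{enumerate}
\item $\mu^0=0$. The differential $\mu^1(p_K)$ lies in $\Q\rho\,p_{K\setminus\{i\}}$ if $i\in K$, and is zero otherwise. The product $\mu^2(p_K,p_{K'})$ lies in $\Q\,p_{K\cup K'}$ if $K\cap K'=\emptyset$, and is zero otherwise.
\item $\mu(b)=\mu^2(b,b)$, \ $\mu_b^2(e,e)=e$, \ $\Theta_\emptyset(b)=e$, \ and $\beta_k(b)=c_k^{(m)}u_k^m\,e$.
\item The coefficient of $e$ in $\mu^1_b(p_K)$ is $a\prod_{k\ne i}u_k+t_i\rho$ if $K=\{i\}$, and is zero otherwise.
\end{enumerate}
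\end{lemma}

\begin{proof}
Take $I=\{k\}$ when counting $\beta_k$, and $I=\emptyset$ otherwise. By Lemma \ref{index},
\[
Y=m\,y_I+\nu y_i+q\,y_{[n]} .
\]
In particular $Y_i=\nu+q$. A disk contributing to $\mu$ has $|Y|=s-2+2Y_i$. A disk contributing to $\beta_k$ or $\Theta_\emptyset$ has $|Y|=s+2Y_i$; in the case of $\Theta_\emptyset$ the domain has two extra parameters.

(1) For $\mu^s$ these equations give $\nu=dq+2-s$. Suppose $s\le2$. Since $\nu\ge0$ and $d\ge3$, we have $q\ge0$. Also $Y_i=(d+1)q+2-s$ is at most $s$. This is impossible for $s=0$. For $s=1,2$ it forces $q=0$ and $Y=(2-s)y_i$.

(2) All inputs are of the form $\theta_l$ with $l\ne i$, apart from the two copies of $e$ in $\mu_b^2(e,e)$. So $Y_i$ is $-1$ if $i\in K_0$, and $0$ otherwise. The dimension formula reads $|K_0|=2-2Y_i$ for $\mu(b)$, and $|K_0|=-2Y_i$ in the other three cases. In every case $K_0\cup I\cup\{i\}$ has at most four elements, so there is an index $l$ outside it. Then $q=Y_l\ge0$, while $\nu+q=Y_i\le0$. Hence $\nu=q=0$ and $Y=m\,y_I$, with $|K_0|=2$ in the first case and $K_0=\emptyset$ in the others. Only the stated terms remain.

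(3) Here $Y_i$ is $1$ if $i\in K$, and $0$ otherwise. The dimension formula reads $|K|=2Y_i-1$. So $K=\{i\}$ and $\nu+q=1$. As $q=Y_l\ge0$ for $l\ne i$, either $(\nu,q)=(1,0)$ or $(\nu,q)=(0,1)$. These are the disks counted by $t_i$ and by $a$.
\end{proof}

\begin{theorem}\label{counts}
The Floer algebra of $L$ in $P$ is, as a ring, the exterior algebra on $\theta_1,\dots,\theta_n$. The numbers $a$ and $c_k$ are non-zero, and $c_1\cdots c_n/a^n$ equals $1$ for $n$ even and $\pm1$ for $n$ odd.
\end{theorem}

\begin{proof}
Take the length-zero part of Proposition \ref{bat} with $m=1$. By Lemma \ref{eval}, the left side vanishes, and we get $\rho e=\pm\mu^1(h^0)$. The coefficient of $e$ on the right is a multiple of $t_i\rho$. So $t_i\ne0$.

By Lemma \ref{eval}(1), the product on $A_i$ is the one defined by disks in $P$. It is associative, and $\theta_i^2=0$. The differential of $A_i$ is $\rho\,\partial$, where $\partial$ is an odd derivation of this product. We have $\partial\theta_i=\pm t_ie$, and $\partial p_K=0$ for $i\notin K$. For such $K$, the Leibniz rule gives
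\[
\partial(\theta_ip_K)=\pm t_i\,p_K\ne0 .
\]
So $\theta_ip_K$ is a non-zero multiple of $p_{K\cup\{i\}}$, and $\partial$ is injective on the span of that generator. The Leibniz rule also gives $\partial(\theta_i\theta_k+\theta_k\theta_i)=0$ for $k\ne i$, so $\theta_i$ and $\theta_k$ anticommute. Since $i$ is arbitrary, the ring is the exterior algebra.

It follows that $\mu(b)=\mu^2(b,b)=0$. From the definitions, we therefore have
\[
(\delta h)(b)=\pm\mu_b^1(h(b)),\qquad(\phi\smile\phi')(b)=\mu_b^2(\phi(b),\phi'(b)).
\]
Evaluate Proposition \ref{bat} at $b$ and take the coefficient of $e$. By Lemma \ref{eval},
\[
\prod_{k\ne i}c_k^{(m)}u_k^m\equiv\eta_m\rho^m\qquad\text{modulo}\quad a\prod_{k\ne i}u_k+t_i\rho .
\]
Substituting $\rho=-(a/t_i)\prod_{k\ne i}u_k$ gives
\begin{equation}\label{key}
\prod_{k\ne i}c_k^{(m)}=\eta_m\,(-a/t_i)^m .
\end{equation}
For $m=1$ this says $a=-\eta_1t_1\cdots t_n$, so $a\ne0$. For $m=n$ it then shows that each $c_k$ is non-zero. Multiplying the equations for $m=n$ over all $i$, we obtain
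\[
(c_1\cdots c_n)^{n-1}=\frac{\eta_n^n(-a)^{n^2}}{(t_1\cdots t_n)^n}=(\eta_1\eta_n)^n\,a^{n(n-1)} .
\]
So the rational number $c_1\cdots c_n/a^n$ has $(n-1)$st power $(\pm1)^n$. It is therefore $\pm1$, and it is $1$ when $n$ is even.
\end{proof}

\section{The relative Fukaya category}\label{sec:rel}

\subsection{The disk potential}

Let $A$ be the $A_\infty$ algebra over $\C[[r]]$, with basis $\{p_K\}$, defined by disks in $M$ with weight $r^{|\nu|}$. From now on $b=\sum_{k=1}^nu_k\theta_k$.

\begin{proposition}\label{pot}
The algebra $A$ has $\mu^0=\mu^1=0$. As a ring it is the exterior algebra on $\theta_1,\dots,\theta_n$, with a unit $e$ that is a multiple of $p_\emptyset$. Moreover $\mu(b)=We$, where
\[
W=\tilde a\,u_1\cdots u_n+r\sum_k\tilde c_ku_k^n ,
\]
and $\tilde a,\tilde c_k\in\C[[r^n]]$ have constant terms $a,c_k$.
\end{proposition}

\begin{proof}
By Lemma \ref{index}, a rigid disk has $Y=n\nu+q\,y_{[n]}$. With $w=|\nu|+q$, it satisfies
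\begin{equation}\label{sw}
|Y|=nw,\qquad s=2+dw .
\end{equation}
As $d\ge3$, this gives $\mu^0=\mu^1=0$.

If $s=2$, the entries of $Y$ lie between $-1$ and $2$, are congruent modulo $n$, and sum to zero. So $Y=0$ and $\nu\in\Z y_{[n]}$. Thus $\mu^2(p_K,p_{K'})$ lies in $\C[[r^n]]\,p_{K\cup K'}$, and vanishes unless $K$ and $K'$ are disjoint.

Rescale the old unit by a series in $1+r^n\C[[r^n]]$ so that it becomes an idempotent $e$. Left and right multiplication by $e$ are idempotent operators, congruent to the identity modulo $r$. So they are the identity, and $e$ is a unit.

Now suppose that all inputs are $\theta$'s. Then \eqref{sw} gives $|K_0|=2-2w$. So either $s=2$, or $s=n$ and $K_0=\emptyset$. In the second case the entries of $Y$ are non-negative, congruent modulo $n$, and sum to $n$. Hence either $Y=y_{[n]}$ and $\nu\in\Z y_{[n]}$, or $Y=ny_k$ and $\nu\in y_k+\Z y_{[n]}$. This proves that $\mu(b)=\mu^2(b,b)+We$, with $W$ as stated.

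It remains to see that $\theta_j$ and $\theta_k$ anticommute for $j\ne k$. Put $p=\mu^2(\theta_k,\theta_j)$. By Theorem \ref{counts}, $\mu^2(\theta_j,\theta_k)=-\xi p$ for a series $\xi$ with $\xi(0)=1$. For $0\le l<n$ put
\[
X_l=\mu^n(\theta_j^{\otimes l},p,\theta_j^{\otimes(n-1-l)}).
\]
Consider the $A_\infty$ relations with inputs $(\theta_j^{\otimes l},\theta_k,\theta_j^{\otimes(n-l)})$, for $0\le l\le n$. By \eqref{sw} they involve only $\mu^2$ and $\mu^n$. They contain no signs, since the inputs are odd. By the previous paragraph, $\mu^n$ vanishes on $n-1$ copies of $\theta_j$ together with one $\theta_k$. Using $\mu^2(\theta_k,e)=\theta_k=-\mu^2(e,\theta_k)$, the relations become
\[
X_0=-r\tilde c_j\theta_k,\qquad X_l=\xi X_{l-1}\quad(0<l<n),\qquad \xi X_{n-1}=-r\tilde c_j\theta_k .
\]
So $(\xi^n-1)\tilde c_j=0$. Since $c_j\ne0$ and $\xi(0)=1$, we get $\xi=1$. The products of distinct $\theta$'s form a basis because they do so modulo $r$.
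\end{proof}

\begin{remark}
The equation $\xi^n=1$ is the familiar condition for $u_j^n$ to be central in a skew polynomial ring; compare \cite{Kan}. It takes the place of the symmetric group action used in \cite{She15}.
\end{remark}

\subsection{Graded lifts}

From now on we extend scalars to $\Lambda$, and put $S=\Lambda[u_1,\dots,u_n]$. Assign bidegrees in $\Gamma\times\Q$ by
\[
p_K:\ (y_K,\ d|K|/n),\qquad u_k:\ (-y_k,\ 2/n).
\]
Then $\mu^s$ has bidegree $(0,2-s)$, and \eqref{sw} is a consequence of this fact alone. The element $b$ has bidegree $(0,1)$, and $W$ has bidegree $(0,2)$. The bidegrees of the $u_k$ generate a subgroup
\[
G\cong\Z^n/\langle ny_k-y_{[n]}:k\in[n]\rangle .
\]

On $M$, the form $\Omega$ becomes a single-valued holomorphic volume form. Its phase along $L_\gamma$ is $\pi(\alpha+2|\gamma|/n)$. So for $g=(\gamma,\ell)\in G$, the function $\alpha-\ell$ is a grading of $L_\gamma$. Call the resulting object $L_g$.

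\begin{definition}
$\A\subset\F(M,D)\otimes\Lambda$ is the full subcategory with objects $L_g$, $g\in G$.
\end{definition}

By construction $hom^j(L_g,L_{g'})$ is the part of $A$ of bidegree $g'-g+(0,j)$, and the operations are those of $A$. There are finitely many objects up to shift.

By \cite[Lemma 2.1]{Sei08}, a bigraded formal diffeomorphism $\Psi$ with $\Psi^1=\mathrm{id}$ makes $e$ a strict unit. This changes neither $\mu^2$ nor $\mu(b)$. Indeed, in $S\otimes A$ a term of positive order in the $u_k$ has positive rational degree, and an odd term of order at least two has rational degree at least $(4+d)/n>1$. So $\Psi(b)=b$ and $\sum\Psi(b,\dots,b,e,b,\dots,b)=e$, and the equation for an $A_\infty$ morphism carries $\mu(b)=We$ to the same identity. We assume from now on that $e$ is a strict unit.

\section{The $B$-model}\label{sec:B}

\subsection{Matrix factorizations}

Let $E=S\otimes A$, and define
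\[
Q(x)=\sum_{l\ge1}\mu^{l+1}(x,b,\dots,b).
\]
The sum is finite for degree reasons. The $A_\infty$ relations, the identity $\mu(b)=We$ and strict unitality give $Q^2=-W$. So $E$ is a $G$-graded matrix factorization of $-W$. Note that $Q\equiv0$ modulo $(u_1,\dots,u_n)$.

\begin{proposition}\label{chl}
There is a bigraded $A_\infty$ quasi-isomorphism $A\to\mathrm{End}_S(E)$. Hence $L_g\mapsto E(g)$ is a cohomologically fully faithful functor from $\A$ to $G$-graded matrix factorizations of $-W$.
\end{proposition}

\begin{proof}
Following \cite{CHL}, put
\[
\Phi^s(a_s,\dots,a_1)(x)=\pm\sum_{l\ge0}\mu^{s+1+l}(a_s,\dots,a_1,x,b,\dots,b),
\]
with the signs of the Yoneda embedding. Consider the $A_\infty$ relations with inputs $(a_s,\dots,a_1,x,b,\dots,b)$, where $s\ge1$. The terms whose inner operation involves only $b$'s add up to an insertion of $We$ into an operation with at least three inputs, so they vanish. The remaining terms say that $\Phi$ is an $A_\infty$ morphism.

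Modulo $(u_1,\dots,u_n)$, every coboundary in $\mathrm{End}_S(E)$ vanishes, while $\Phi^1(x)$ sends $e$ to $\pm x$. So $\Phi^1$ is injective on cohomology.

Filter $\mathrm{End}_S(E)$ by order in the $u_k$. This filtration is finite in each degree. The leading term of $Q$ is exterior multiplication by $-b$, which makes $E$ the Koszul resolution of $\Lambda$. So the associated spectral sequence has $\mathrm{Ext}_S(\Lambda,\Lambda)$ as a page, and the cohomology of $\mathrm{End}_S(E)$ has dimension at most $2^n=\dim A$.
\end{proof}

\subsection{Coherent sheaves}\label{sec:coh}

By Theorem \ref{counts}, there is $\psi\in\C[[r^n]]$ with
\[
\psi^n=\tilde c_1\cdots\tilde c_n/\tilde a^n,\qquad\psi(0)=\pm1 .
\]
Choose $\lambda_k\in\C[[r^n]]$ with $\tilde c_k\lambda_k^n=\psi$. Then $\tilde a\lambda_1\cdots\lambda_n$ is an $n$th root of unity, and we may adjust $\lambda_1$ to make it $1$. The substitution $u_k\mapsto\lambda_ku_k$ turns $W$ into
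\begin{equation}\label{normal}
u_1\cdots u_n+r\psi(r)\sum_ku_k^n .
\end{equation}
For every choice of $\hat\psi^*$, this is the image under $\hat\psi^*$ of the equation of $N$.

At a critical point of \eqref{normal} we have $u_1\cdots u_n=-nr\psi\,u_k^n$ for all $k$. So either all the $u_k$ vanish, or $(-nr\psi)^n=1$. The latter is impossible, by comparing valuations. Hence $W$ has an isolated critical point, and $\partial_1W,\dots,\partial_nW$ is a regular sequence.

We use Orlov's theorem \cite{Orl}, in its equivariant DG form \cite{BFK}. Suppose that $W$ has degree $n$ in $n$ variables, has an isolated critical point, and is homogeneous for a grading by $G$ refining the degree. Then the DG category of $G$-graded matrix factorizations of $W$ is quasi-equivalent to the bounded derived category of the stack $[(\{W=0\}\setminus0)/G^\vee]$. In our case
\[
G^\vee=\{(\lambda_1,\dots,\lambda_n):\lambda_k^n=\lambda_1\cdots\lambda_n\text{ for all }k\},
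\]
and its quotient by the scalars is $\Gamma_n^*$. So the $G$-graded matrix factorizations of $-W$ form the category $\hat\psi^*\cdot D^bCoh(N)$, which is split-closed.

\begin{proof}[Proof of Theorem \ref{rel}(1)]
By Proposition \ref{chl}, we need only show that the twists $E(g)$ split-generate. The argument is standard; compare \cite{Dyc}. We work in the equivalent derived category of finitely generated factorizations \cite{BFK}. There, tensoring a matrix factorization with the Koszul complex of a regular sequence is the same as dividing by that sequence.

The quotient $E/(u_1,\dots,u_n)E$ is thus an iterated cone of twists of $E$. Its differential is zero, so it is a sum of shifted twists of the residue field $\Lambda$. Hence the $E(g)$ split-generate all twists of $\Lambda$.

Let $E'$ be any matrix factorization. Differentiating the square of its differential shows that each $\partial_kW$ acts null-homotopically. So $E'$ is a summand of its tensor product with the Koszul complex of $\partial_1W,\dots,\partial_nW$. That tensor product is $E'/(\partial_1W,\dots,\partial_nW)E'$, which has finite length, and so is an iterated extension of shifted twists of $\Lambda$.
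\end{proof}

\section{The full Fukaya category}

\subsection{The Kodaira--Spencer class}

We return to the variables of Proposition \ref{pot}, and put $\mathrm{Jac}(W)=S/(\partial_1W,\dots,\partial_nW)$. Since $\mu(b)$ is a multiple of the strict unit, $\mu_b^1$ is a differential on $S\otimes A$.

\begin{lemma}\label{jac}
If $\varphi\in S$ and $\varphi e$ is $\mu^1_b$-exact, then $\varphi=0$ in $\mathrm{Jac}(W)$.
\end{lemma}

\begin{proof}
Grade $A$ by exterior degree $|K|$. By \eqref{sw}, the part of $\mu_b^1$ coming from $\mu^{2+dw}$ lowers this degree by $2w-1$. The part with $w=0$ is the graded commutator with $b$, which vanishes. By the $A_\infty$ relations, the part with $w=1$ is a derivation of the exterior algebra, up to the usual sign. Differentiating $\mu(b)=We$ shows that it sends $\theta_k$ to $\partial_kW\cdot e$. So it is the Koszul differential of a regular sequence, and is exact in positive exterior degree.

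Suppose that $\varphi e=\mu_b^1(x)$ with $x$ odd. If the top exterior degree in $x$ exceeds $1$, then the top component is a Koszul cycle, hence a Koszul boundary. We can remove it by subtracting a $\mu^1_b$-boundary from $x$. Repeating this, we reduce to $x=\sum\varphi_k\theta_k$. Then $\varphi=\sum\varphi_k\,\partial_kW$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rel}(2)]
The $\Gamma$-invariant Hochschild cochains of $\A$ are the cochains of $A$ that preserve the $\Gamma$-grading. By averaging they form a direct summand, so it suffices to work in $HH^*(A)$. The class of $r\partial_r\mu$ is preserved by $A_\infty$ isomorphisms, as one sees by differentiating the equation for a morphism. So we may use the strictly unital model and normalized cochains, which vanish when an input is $e$.

On such cochains, evaluation at $b$ takes $\delta$ to $\pm\mu^1_b$ and $\smile$ to $\mu_b^2$. It sends $r\partial_r\mu$ to $(r\partial_rW)e$. By Lemma \ref{jac}, it is enough to show that $(r\partial_rW)^d\ne0$ in $\mathrm{Jac}(W)$.

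Put $U=u_1\cdots u_n$. In $\mathrm{Jac}(W)$ we have $nr\tilde c_ku_k^n=-\tilde aU$ for each $k$. It follows that
\[
r\partial_rW=\Big(-1+\frac{r\tilde a'}{\tilde a}-\frac1n\sum_k\frac{r\tilde c_k'}{\tilde c_k}\Big)\tilde aU ,
\]
which is a non-zero multiple of $U$.

The Hessian determinant of an isolated singularity is non-zero in its Jacobian ring, its residue being the Milnor number \cite[Chapter 5]{GH}. The Hessian of $W$ has degree $nd$ and is $\Gamma$-homogeneous of weight zero. So each of its monomials is a product of $d$ factors taken from $U,u_1^n,\dots,u_n^n$. In $\mathrm{Jac}(W)$ it is therefore a multiple of $U^d$. Hence $U^d\ne0$.
\end{proof}

\subsection{Split-generation}

\begin{proof}[Proof of Theorem \ref{main}]
By Assumption \ref{ass}, $\A$ is a full subcategory of $\F(M)$, and $\CO([\omega])=\kappa$. The $d$th quantum power of $[\omega]$ lies in $QH^{2d}(M)$, and $\CO$ sends it to $\kappa^d$. This is non-zero by Theorem \ref{rel}(2). So $\A$ split-generates, by Theorem \ref{afooo}. Theorem \ref{rel}(1) now gives
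\[
D^\pi\F(M)\cong D^\pi\A\cong\hat\psi^*\cdot D^bCoh(N).\qedhere
\]
\end{proof}

\begin{remark}
In any version of the Fukaya category for which Ganatra's automatic generation theorem \cite{Gan} holds, Theorem \ref{rel}(2) can be omitted, since $\A$ is homologically smooth by Theorem \ref{rel}(1). We have included it so as to need no more foundations than \cite{She15} does.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AFOOO} M.~Abouzaid, K.~Fukaya, Y.-G.~Oh, H.~Ohta and K.~Ono, \emph{Quantum cohomology and split generation in Lagrangian Floer theory}, arXiv:2606.12257.

\bibitem{BFK} M.~Ballard, D.~Favero and L.~Katzarkov, \emph{A category of kernels for equivariant factorizations and its implications for Hodge theory}, Publ. Math. IH\'ES 120 (2014).

\bibitem{Bat} V.~Batyrev, \emph{Quantum cohomology rings of toric manifolds}, Ast\'erisque 218 (1993).

\bibitem{CLLT} K.~Chan, S.-C.~Lau, N.~C.~Leung and H.-H.~Tseng, \emph{Open Gromov--Witten invariants, mirror maps, and Seidel representations for toric manifolds}, arXiv:1209.6119.

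\bibitem{CHL} C.-H.~Cho, H.~Hong and S.-C.~Lau, \emph{Localized mirror functor for Lagrangian immersions, and homological mirror symmetry for $\PP^1_{a,b,c}$}, J. Differential Geom. 106 (2017); arXiv:1308.4651.

\bibitem{CM} K.~Cieliebak and K.~Mohnke, \emph{Symplectic hypersurfaces and transversality in Gromov--Witten theory}, J. Symplectic Geom. 5 (2007).

\bibitem{DET} G.~Dimitroglou Rizell, T.~Ekholm and D.~Tonkonog, \emph{Refined disk potentials for immersed Lagrangian surfaces}, arXiv:1806.03722.

\bibitem{Dyc} T.~Dyckerhoff, \emph{Compact generators in categories of matrix factorizations}, Duke Math. J. 159 (2011).

\bibitem{FOOO} K.~Fukaya, Y.-G.~Oh, H.~Ohta and K.~Ono, \emph{Lagrangian Floer theory and mirror symmetry on compact toric manifolds}, Ast\'erisque 376 (2016).

\bibitem{Gan} S.~Ganatra, \emph{Automatically generating Fukaya categories and computing quantum cohomology}, arXiv:1605.07702.

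\bibitem{GHHPS} S.~Ganatra, A.~Hanlon, J.~Hicks, D.~Pomerleano and N.~Sheridan, \emph{Homological mirror symmetry for Batyrev mirror pairs}, arXiv:2406.05272.

\bibitem{GI} E.~Gonz\'alez and H.~Iritani, \emph{Seidel elements and potential functions of holomorphic disc counting}, arXiv:1301.5454.

\bibitem{GH} P.~Griffiths and J.~Harris, \emph{Principles of algebraic geometry}, Wiley, 1978.

\bibitem{Kan} A.~Kanazawa, \emph{Non-commutative projective Calabi--Yau schemes}, J. Pure Appl. Algebra 219 (2015).

\bibitem{Kon} M.~Kontsevich, \emph{Homological algebra of mirror symmetry}, Proc. ICM (Z\"urich, 1994).

\bibitem{NU} Y.~Nohara and K.~Ueda, \emph{Homological mirror symmetry for the quintic 3-fold}, Geom. Topol. 16 (2012).

\bibitem{Orl} D.~Orlov, \emph{Derived categories of coherent sheaves and triangulated categories of singularities}, in: Algebra, arithmetic, and geometry, Vol.~II, Progr. Math. 270 (2009).

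\bibitem{PS} T.~Perutz and N.~Sheridan, \emph{Constructing the relative Fukaya category}, arXiv:2203.15482.

\bibitem{Sei02} P.~Seidel, \emph{Fukaya categories and deformations}, Proc. ICM (Beijing, 2002).

\bibitem{Sei08} P.~Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, European Mathematical Society, 2008.

\bibitem{Sei11} P.~Seidel, \emph{Homological mirror symmetry for the genus two curve}, J. Algebraic Geom. 20 (2011).

\bibitem{Sei15} P.~Seidel, \emph{Homological mirror symmetry for the quartic surface}, Mem. Amer. Math. Soc. 236 (2015).

\bibitem{She11} N.~Sheridan, \emph{On the homological mirror symmetry conjecture for pairs of pants}, J. Differential Geom. 89 (2011).

\bibitem{She15} N.~Sheridan, \emph{Homological mirror symmetry for Calabi--Yau hypersurfaces in projective space}, Invent. Math. 199 (2015); arXiv:1111.0632.

\bibitem{She25} N.~Sheridan, \emph{Constructing the big relative Fukaya category, and its open--closed maps}, arXiv:2511.01656.

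\bibitem{SS} N.~Sheridan and I.~Smith, \emph{Homological mirror symmetry for generalized Greene--Plesser mirrors}, Invent. Math. 224 (2021).

\bibitem{Smi} J.~Smith, \emph{Superfiltered $A_\infty$-deformations of the exterior algebra, and local mirror symmetry}, arXiv:1910.01096.

\end{thebibliography}

\end{document}
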